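\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\title[Convergence of the Monomer-Dimer Entropy Series]{Convergence of the Monomer-Dimer Entropy Series\\ up to Close Packing in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Federbush and Friedland expanded the monomer-dimer entropy $\lambda_d(p)$ of $\Z^d$ in powers of the dimer density $p$, and conjectured that the series converges for all physical $p$. We prove this for all sufficiently large $d$. The series converges absolutely on the closed unit disc and represents $\lambda_d(p)$ on $[0,1]$, the dimer problem $p=1$ included. The main step is an expansion at zero monomer activity, valid in a region tangent to the line of Heilmann--Lieb zeros. We also prove, for every $d$, their conjecture that no subset of $\Z^d$ has larger entropy than $\Z^d$ itself.
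\end{abstract}
\textbf{Keywords and phrases:} monomer-dimer entropy, dimer problem, convergence of the density expansion, infrared bounds.

\section{Introduction}
This paper concerns the power series for $\lambda_d(p)$, the entropy per site of monomer-dimer tilings of $\Z^d$ in which dimers cover a fraction $p$ of the sites. The entropy exists, and is concave and continuous on $[0,1]$ \cite{Ham,FP}. For $d\ge3$ no formula for it is known, even at $p=1$. Federbush and Friedland \cite{FF} proposed the representation
\begin{equation}\label{series}
\lambda_d(p)=\tfrac12\big(p\log 2d-p\log p-2(1-p)\log(1-p)-p\big)+\sum_{k\ge2}a_k(d)p^k ,
\end{equation}
with $a_2=\frac1{8d}$, $a_3=\frac1{48d^2},\dots$. As in \cite{BFP}, the $a_k(d)$ are the Taylor coefficients at $p=0$ of $\lambda_d(p)$ minus the first term. Convergence for all physical $p$ and $d$ is the first of the three problems that close \cite{FF}.

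The series converges for small $p$; see \cite{Fed11,Fed15}. Butera, Federbush and Pernici \cite{BFP} computed $a_k(d)$ for $k\le20$ and found them all positive. The lower matching bounds of \cite{Gur,Csi} and the matching measure \cite{ACH} give good estimates of $\lambda_d(p)$ for real $p$. We know of no earlier proof of convergence on $[0,1]$ for any $d\ge2$.

\begin{theorem}\label{main}
There is $d_0$ such that for every $d\ge d_0$ we have $\sum_k|a_k(d)|<\infty$, and \eqref{series} holds for all $p\in[0,1]$. In particular
\[
\lambda_d(1)=\tfrac12\log 2d-\tfrac12+\sum_{k\ge2}a_k(d).
\]
\end{theorem}

We do not compute $d_0$, and the problem stays open for $2\le d<d_0$.

Give dimers the weight $1/2d$ and monomers the weight $m$, and write the monomer density as $1-p=m\,r(m)$. The zeros of the partition function lie on the imaginary $m$ axis \cite{HL}. This fact alone cannot give the theorem, since for a disjoint union of $4$-cycles the corresponding series has radius $1/\sqrt2$. The disc $|p|<1$ corresponds to a region \emph{tangent} to the imaginary axis at $m=0$. Asymptotic expansions for real $m$, of whatever order, do not control such a region. Most of the paper is devoted to the following result.

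\begin{theorem}\label{cusp}
There are absolute constants $C,C_0$ such that for all large $d$ there are real numbers $r_0,r_1$ with
\[
|r(m)-r_0-r_1m|\le C|m|^{17/10}\qquad\text{whenever }0<|m|\le(2d)^{-C_0},\quad \Re m\ge|m|^3 .
\]
\end{theorem}

We also prove Conjecture 2.1 of \cite{FF}, on which the recursive upper bounds of that paper depend.

\begin{theorem}\label{subset}
For every $d$ and every finite nonempty $S\subset\Z^d$, the number of ways to place $\ell$ disjoint dimers in $S$ is at most $\exp\big(|S|\lambda_d(2\ell/|S|)\big)$.
\end{theorem}

Several of our tools are known. The identity \eqref{HL} is due to Heilmann and Lieb \cite{HL}, and the tree of paths to Godsil \cite{God}. The infrared bound is due to Salmhofer and Seiler \cite{SS}; see \cite{Tag} for close packing. We use reflection positivity as in \cite{FILS}. Lemma \ref{tree} is modelled on the tree graph inequalities of \cite{AN}. The convexity used in Lemma \ref{compare} comes from work of Froese, Hasler and Spitzer \cite{FHS} on the Anderson model.

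Section \ref{prelim} derives exact identities for a random self-avoiding path. Section \ref{upper} shows that for real $m$ this path rarely returns. Section \ref{far} shows that distant changes of $m$ have almost no local effect, and Section \ref{deriv} bounds the effect of nearby changes. Section \ref{recur} passes to complex $m$ and proves Theorem \ref{cusp}. Section \ref{expand} treats $m$ away from $0$. Theorems \ref{main} and \ref{subset} are proved in Section \ref{concl}.

\section{Preliminary Results}\label{prelim}
Put $D=2d$, $w=1/D$ and $\sigma_x=(-1)^{x_1+\dots+x_d}$. Let $|x|$ be the maximum norm and $B_R=\{|x|\le R\}$. The \emph{tube} $T_R$ is the set where $|x_i|\le R$ for all $i<d$. The letters $C,c$ denote positive absolute constants.

Give the sites bounded weights $m_x$ with $\Re m_x\ge\eta$, where $0<\eta\le1$. In explicit bounds we assume $|m_x|\le3$. For a box or even torus $\Lambda$, let $Z_\Lambda$ be the sum over matchings $M$ of $w^{|M|}\prod_{x\text{ uncovered}}m_x$. For finite $S$ let $\psi(S)=\lim_\Lambda Z_{\Lambda\setminus S}/Z_\Lambda$. Put $\psi_S(U)=\psi(S\cup U)/\psi(S)$ if $U\cap S=\emptyset$, and $\psi_S(U)=0$ otherwise. Put $r_S(x)=\psi_S(\{x\})$. We call $S$ the \emph{environment} and omit it when it is empty. For $x\notin S$,
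\begin{equation}\label{rec}
1/r_S(x)=m_x+w\sum_{v\sim x}r_{S\cup x}(v).
\end{equation}
Hence $\eta/4\le|r_S(x)|\le1/\eta$ and $\Re r_S(x)\ge\eta|r_S(x)|^2$.

For a constant weight $m$ put $t=m^{-2}$, so that the dimer activity is $t/D$. Then $p=1-mr$ and $\lambda_d'(p)=-\frac12\log(t/D)$. Thus for small $p$
\begin{equation}\label{coef}
\sum_kka_k(d)p^{k-1}=-\tfrac12\log\big(t(1-p)^2/p\big)=-\tfrac12\log(r^2/p).
\end{equation}

A \emph{path} $P$ is self-avoiding and has $|P|$ vertices. We write $P^-$ and ${}^-P$ for $P$ without its last and first vertex, respectively. Define
\[
W_S(P)=w^{|P|-1}|\psi_S(P)|^2,\qquad g_S(x,y)=\sum_{P:x\to y}W_S(P).
\]
The kernel $g_S$ is symmetric. A set in place of $x$ or $y$ indicates summation over that set.

Let $\Psi_{S,x}$ be the vector $w^{(|P|-1)/2}\psi_S(P)$, indexed by the paths from $x$ that avoid $S$. By \eqref{rec},
\begin{equation}\label{res}
(\mathsf M+\mathsf A)\Psi_{S,x}=\delta_x .
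\end{equation}
Here $\mathsf M$ multiplies by the weight of the last vertex, and $\mathsf A$ is the real skew-symmetric operator $\mathsf A\Psi(P)=\sqrt w\,\big(\sum_v\Psi(Pv)-\Psi(P^-)\big)$. In $\ell^2$ we have $\|(\mathsf M+\mathsf A)^{-1}\|\le1/\eta$. This shows that the limits $\psi(S)$ exist and are analytic in the weights. Pairing \eqref{res} with $\Psi_{S,x}$ gives
\begin{equation}\label{flux}
\sum_y\Re m_y\,g_S(x,y)=\Re r_S(x),\qquad\text{so}\qquad g_S(x,\Z^d)\le\eta^{-2}.
\end{equation}
Thus $\PP_{S,x}(P)=\Re m_y\,W_S(P)/\Re r_S(x)$, where $y$ is the last vertex of $P$, is a probability law on paths from $x$. Given that the path starts with $Qv$, its part from $v$ on has law $\PP_{S\cup Q,v}$. It stops at each vertex with probability at least $\eta^2/4$. These exponential tails justify the limits and rearrangements below.

For $x\notin U$, restrict $\Psi_{S,x}$ to the paths avoiding $U$. The result solves \eqref{res} for $S\cup U$ with an error of squared norm at most $g_S(x,U)$. By \eqref{flux}, the discarded part has squared norm at most $(1+\eta^{-2})g_S(x,U)$. Hence
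\begin{equation}\label{loc}
\|\Psi_{S,x}-\Psi_{S\cup U,x}\|^2\le3\eta^{-2}g_S(x,U).
\end{equation}

The rest of this section holds in any environment, which we suppress. Subtract \eqref{rec} for two environments and iterate. For $\Sigma\supset S$ this gives
\begin{equation}\label{hit}
r(y)-r_S(y)=\sum_Q(-w)^{|Q|-1}\big[\psi(Q)\psi_S(Q^-)-\psi(Q^-)\psi_S(Q)\big].
\end{equation}
The sum is over paths from $y$ that meet $\Sigma$ exactly in their last vertex. For $\Sigma=S$ the second term vanishes. We write $\Delta_y(S)=r(y)-r_S(y)$, and note that $\partial\log\psi(S)/\partial m_y=-\Delta_y(S)$.

Now let the weights be positive. Taking $\Sigma=S=\{x\}$ in \eqref{hit} gives
\begin{equation}\label{HL}
r(x)\Delta_y(\{x\})=\sigma_x\sigma_y\,g(x,y).
\end{equation}
With \eqref{rec} this yields
\begin{equation}\label{SD}
m_zr(z)+w\sum_{z'\sim z}\big(r(z)r(z')+g(z,z')\big)=1 .
\end{equation}
So $r(z)r(z')\le D$ and $g(z,z')\le D$ for neighbors $z,z'$.

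\begin{lemma}\label{tilt}
For neighbors $z,z'$ put $X_{zz'}(P)=D\cdot1[zz'\text{ is an edge of }P]-2\Delta_z(P)\Delta_{z'}(P)$. Then
\begin{align}
\sum_{P:x\to y}W(P)\Delta_z(P)^2&=g(x,z)g(z,y),\label{BK}\\
\sum_{P:x\to y}W(P)X_{zz'}(P)&=g(x,z)g(z',y)+g(x,z')g(z,y).\label{edge}
\end{align}
\end{lemma}
\pf In a finite graph, \eqref{HL} is the polynomial identity
\[
Z_{\Lambda\setminus x}Z_{\Lambda\setminus y}-Z_\Lambda Z_{\Lambda\setminus\{x,y\}}=\sigma_x\sigma_y\sum_{P:x\to y}Z_{\Lambda\setminus P}^2\prod_{e\in P}w_e .
\]
It holds for arbitrary site weights and edge weights $w_e$; for $x=y$ the second term is omitted. Let $b=-ar(z)-a'r(z')$. Add $a/b$ to $m_z$, add $a'/b$ to $m_{z'}$, and add $-aa'/b^2$ to the weight of the edge $zz'$. This multiplies $Z_{\Lambda\setminus U}$ by $-(a\Delta_z(U)+a'\Delta_{z'}(U))/b$. In particular $Z_\Lambda$ becomes $0$. By \eqref{HL} the identity now reads
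\[
\big(ag(x,z)-a'g(x,z')\big)\big(ag(z,y)-a'g(z',y)\big)=\sum_PW(P)\big[(a\Delta_z+a'\Delta_{z'})^2-Daa'1[zz'\in P]\big].
\]
Compare the coefficients of $a^2$ and $aa'$. \qed

Since $\Delta_z(P)=r(z)$ for $z\in P$, \eqref{BK} implies
\begin{equation}\label{pass}
\sum_{P:x\to y,\ z\in P}W(P)\le\frac{g(x,z)g(z,y)}{r(z)^2},\qquad \PP_x(z\in P)\le\frac{g(x,z)}{r(x)r(z)} .
\end{equation}

\begin{lemma}\label{harnack}
If $z\sim z'$ then $r(z')^2g(x,z)\le4D\,g(x,z')$. If $r\ge0.9$ at $z$ and at all its neighbors, then $\PP_x(z\in P)\ge g(x,z)/(3D\,r(x))$.
\end{lemma}
\pf Write $r(z')=r_P(z')+\Delta_{z'}(P)$ for $P:x\to z$. In $\ell^2(W)$ the first term has squared norm at most $Dg(x,z')$. By \eqref{BK} the second has squared norm $g(x,z')g(z',z)\le Dg(x,z')$. This proves the first claim.

For the second, \eqref{SD} provides $z'\sim z$ with $g(z,z')\le0.19$. The path steps from $z$ to $z'$ with probability
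\[
\frac w{r(x)}\sum_{P:x\to z}W(P)r_P(z')\ge\frac w{r(x)}\Big(0.9\,g(x,z)-\sqrt{0.19\,g(x,z)g(x,z')}\Big).
\]
Add the same bound for the step from $z'$ to $z$. \qed

Finally, $Z_\Lambda\neq0$ when all $\Re m_x>0$ \cite{HL}. Rotating the weights of the two sublattices in opposite directions changes $Z_\Lambda$ only by a phase. So, with positive weights on one sublattice, $Z_\Lambda$ has no zeros when all the other weights lie in the upper half-plane. A polynomial with this property and nonnegative coefficients is log-concave on the positive orthant \cite{Gul}. By \eqref{HL}, $g$ is therefore positive semidefinite on each sublattice. Also, for a finite subset $A$ of one sublattice,
\begin{equation}\label{roots}
\sum_{U\subset A}a^{|U|}\psi(U)=\prod_i(1+a\xi_i),\qquad\xi_i\ge0,\quad\sum\xi_i=\sum_{z\in A}r(z),\quad\sum\xi_i^2=g(A,A).
\end{equation}

\section{An Upper Estimate for Long Paths}\label{upper}
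In Sections \ref{upper}--\ref{recur}, $\epsilon>0$ is a small absolute constant, fixed in Section \ref{deriv}. The constants $C,c$ in exponents do not depend on $\epsilon$. We assume $d\ge d_0$ and $0<\mu\le D^{-C_0}$, where $d_0$ and $C_0$ are chosen last.

A \emph{scale} is an integer $\rho\ge\mu^{-\epsilon}$. A scale thus exceeds any required fixed power of $D$, and a factor $\mu^{-C}\rho^C$ can be absorbed into $\rho^{-cd}$. Weights are \emph{admissible} if they are invariant under translation by $e_d$ and satisfy $m\le m_x\le m+\mu^{10}$ for some $m\in[\mu,10^{-3}]$.

\begin{theorem}\label{tails}
There is an absolute integer $C_1$ such that the following hold for admissible weights.
\begin{enumerate}
\item[(a)] $0.99\le r(x)\le1.01$.
\item[(b)] For $n\ge\frac12\mu^{-\epsilon}$, the paths from $x$ to $y$ with at least $n$ vertices have total weight at most $n^{-cd}$.
\item[(c)] For a scale $\rho$, call a path $(v_i)$ \emph{returning} if $|v_i-v_j|\le3\rho$ for some $j\ge i+\rho^{C_1}$. The returning paths from $x$ have total weight at most $\rho^{-100d}$.
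\end{enumerate}
\end{theorem}

In the next two lemmas the weight is a constant $m\le10^{-3}$. Write $g(y)=g(0,y)$ and $\hat J(\theta)=\frac1d\sum_i\cos\theta_i$.

\begin{lemma}[cf.\ \cite{SS}]\label{IR}
We have $|\hat g|\le(1-|\hat J|)^{-1}$. Consequently
\begin{equation}\label{IRcons}
\sum_yg(y)^2\le C,\qquad0.995\le r\le1,\qquad g(x,T_R)\le CDR^2\quad(R\ge1).
\end{equation}
\end{lemma}
\pf On an even torus, attach independent centered Gaussians $\xi_e$ of variance $w$ to the edges. For real $(h_e)$ put
\[
\mathcal Z(h)=\E\Big[e^{i\sum\xi_eh_e}\prod_x\Big(m+\sum_{e\ni x}\xi_e\Big)\Big]=e^{-w\sum h_e^2/2}\,Z(m+iwBh),
\]
where $(Bh)_x=\sum_{e\ni x}h_e$. Consider a reflection through edges, condition on the $\xi_e$ of the cut edges, and apply Cauchy--Schwarz. This gives $|\mathcal Z(h)|^2\le\mathcal Z(h^+)\mathcal Z(h^-)$. Here $h^\pm$ equals $h$ on one half, minus its reflection on the other half, and $0$ on the cut edges.

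A maximizer of $|\mathcal Z|$ exists, and one with the fewest nonzero entries must therefore be $0$. Expand $|\mathcal Z(h)|\le\mathcal Z(0)$ to second order. The Hessian of $\log Z$ is $-\sigma g\sigma$, and $wBB^T$ has symbol $1+\hat J$. In infinite volume we obtain $\hat g\le(1-\hat J)^{-1}$. Since $g+\sigma g\sigma$ is positive semidefinite, also $\hat g\ge-(1+\hat J)^{-1}$.

The mean of $(1-|\hat J|)^{-2}$ is bounded uniformly in $d\ge5$ \cite[Appendix A]{MS}. This gives the first claim in \eqref{IRcons}, and $g(e_1)\le\|\hat g\|_2\|\hat J\|_2\le CD^{-1/2}$. The second claim now follows from \eqref{SD}.

For the third, let $K$ be the cube of radius $R$ in $\Z^3$ and $\phi=1_K*1_K/|K|$. Then $\phi\ge\frac18$ on $K$, $0\le\hat\phi\le|K|$, and $\hat\phi$ has mean $1$. Test $g$ against a translate of $\phi(y_1,y_2,y_3)$. The result is at most $CD\int\hat\phi(\theta)|\theta|^{-2}d^3\theta\le CDR^2$. \qed

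\begin{lemma}\label{tree}
Let $U$ consist of $x$ and $k\ge1$ other sites. Let $\tau(U)$ be the maximum of $\prod_{uv}g(u,v)$ over the spanning trees of the complete graph on $U$. Then $\PP_x(U\subset P)\le(Ck)^{2k}\tau(U)$.
\end{lemma}
\pf Add $-b/(1+br(v))$ to $m_v$, where $b>0$. This multiplies $\psi(P)$ by $1+b\Delta_v(P)$, which equals $1+br(v)$ if $v\in P$. By \eqref{HL} and \eqref{BK}, the new functions satisfy
\begin{equation}\label{step}
|r'(u)-r(u)|=b\,g(u,v),\qquad\sqrt{g'(u,y)}\le\sqrt{g(u,y)}+b\sqrt{g(u,v)g(v,y)} .
\end{equation}
The new weight may be negative. Since \eqref{HL} and \eqref{BK} are algebraic identities, the operation can still be repeated.

For distinct $u,u'\in U$, let $\delta(u,u')$ be the maximum, over chains from $u$ to $u'$ in $U$, of the smallest original $g$ along the chain. Then
\[
g\le\delta\le C,\qquad\delta(u,u')\ge\min(\delta(u,v),\delta(v,u')).
\]
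We remove the sites of $U\setminus x$ one at a time. At step $j$, let $\delta_j$ be the largest value of $\delta$ on the remaining sites. Choose $v\ne x$ from a pair attaining it, apply the operation with $b=\gamma/\sqrt{\delta_j}$, and remove $v$. Here $\gamma=c/k$ with $c$ small.

By \eqref{step} and induction, after $j$ steps all distinct remaining $u,u'$ and all $y$ satisfy
\[
\sqrt{g'(u,u')}\le(1+2\gamma)^j\sqrt{\delta(u,u')},\qquad\sqrt{g'(u,y)}\le(1+2\gamma)^j\sqrt{g(U,y)},\qquad r'(u)\ge\tfrac12 ,
\]
where $(1+2\gamma)^j\le2$. Step $j$ multiplies the weight of each $P\supset U$ by at least $\gamma^2/(4\delta_j)$. The original weight of all such $P:x\to y$ is therefore at most $(Ck)^{2k}g(U,y)\prod_j\delta_j$.

For every $s$, the number of $j$ with $\delta_j\ge s$ equals $|U|$ minus the number of components of the graph $\{g\ge s\}$ on $U$. So does the number of edges with $g\ge s$ in a maximal spanning tree. Hence $\prod\delta_j=\tau(U)$. Sum over $y$ using \eqref{flux}. \qed

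\medskip\noindent\textbf{Proof of Theorem \ref{tails}.} By \eqref{HL} and \eqref{flux}, replacing admissible weights by the constant $m$ changes each $\log r_S(x)$ by at most $\mu^9$. So $W(P)$ changes by a factor at most $2$ if $|P|\le\mu^{-8}$. For $k\ge\mu^{-8}$, the paths from $x$ with at least $k$ vertices have weight at most $e^{-\sqrt k}$. We may therefore assume the weight is constant. Then (a) follows from \eqref{IRcons}.

Put $\langle y\rangle=1+|y|$ and $g_j(y)=\langle y\rangle^jg(y)$. A path from $0$ to $y$ contains at least $\langle y\rangle/3$ sites $u$ with $\langle u\rangle,\langle y-u\rangle\ge\langle y\rangle/3$. By \eqref{pass},
\[
g_{2j+1}\le2\cdot3^{2j+1}\,g_j*g_j .
\]
Let $k\in(d/8,d/4]$ be a power of $2$. Iteration gives $g_{k-1}\le D^{Cd}g^{*k}$. Moreover $g^{*k}\le D^{Cd}$, because $1-|\hat J(\theta)|$ is at least $c/d$ times the squared Euclidean distance from $\theta$ to $\{0,(\pi,\dots,\pi)\}$. Thus $g(y)\le|y|^{-d/10}$ for $|y|\ge D^C$.

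For (b), take $x=0$ and put $s=n^{1/4}$. We may assume $|y|\le s$. By \eqref{pass} and \eqref{flux}, the paths from $0$ to $y$ that leave $B_{2s}$ have weight at most $2\mu^{-2}s^{-d/10}$. Let $V$ count the vertices of the random path in $B_{2s}\setminus0$. Lemma \ref{tree}, Cayley's formula and \eqref{IRcons} give $\E\binom Vd\le(Cd^2Ds^2)^d$. Hence $\PP(V\ge n-1)\le s^{-d}$, and (b) follows.

A returning path contains a subpath $Q$ with at least $\rho^{C_1}$ vertices whose ends are within $3\rho$. Translate $Q$ to start at $0$. By \eqref{flux}, summing over its extensions at both ends costs a factor at most $(1+\mu^{-2})^2$. The weight in (c) is thus at most $\mu^{-5}(7\rho)^d\rho^{-cC_1d}$. Choose $C_1$ large. \qed

\section{An Estimate of the Far Field}\label{far}
The result of this section expresses a cancellation between the two sublattices.

\begin{theorem}\label{screen}
Let the weights be admissible, let $\rho$ be a scale, and let $R\ge\rho^{12C_1}$. Suppose that $|f|\le1$, that $f$ is invariant under translation by $e_d$, and that $f=0$ on $T_R$. If $S\subset B_\rho$ and $|S|\le\rho$, then
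\[
\Big|\sum_yf(y)\Delta_y(S)\Big|\le\rho^{-cd}.
\]
\end{theorem}

Put $n=\rho^{C_1}$ and $N=n^{10}$. Let $F=\mu\sigma_yf(y)/m_y$, evaluated at the last vertex $y$ of the path, so that $|F|\le1$. Let $Y(S,x)=\E_{S,x}F$ and $y_j=\sup_{z\in T_j}|Y(\emptyset,z)|$. Translation by $e_d$ gives
\begin{equation}\label{odd}
Y(\emptyset,z+e_d)=-Y(\emptyset,z).
\end{equation}

Let $(v_1,v_2,\dots)$ have law $\PP_x$, and let $S_k$ be the set of its vertices of index less than $k$. Write $\E_k$, $\PP_k$ for conditioning on $v_1,\dots,v_k$, or on the whole path if it has fewer than $k$ vertices. The martingale $Y_k=\E_kF$ equals $Y(S_k,v_k)$ when $v_k$ exists. Norms of random variables are $L^2$ norms.

\begin{lemma}\label{mart}
If $x\in T_j$, $j+2N\le R$ and $k+n\le N$, then
\[
\|Y_k\|\le\Big(1-\frac1{3D}\Big)y_{j+2N}+n^3\big(\|Y_{k+n}\|^2-\|Y_k\|^2\big)^{1/2}+\rho^{-cd}.
\]
\end{lemma}
\pf It suffices to prove
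\begin{equation}\label{point}
|Y_k|\le\big(1-\tfrac1{3D}\big)y_{j+2N}+n^3\big(\E_k(Y_{k+n}-Y_k)^2\big)^{1/2}+\rho^{-cd}
\end{equation}
outside an event of probability $\rho^{-cd}$. If $v_{k+n}$ does not exist, then $Y_{k+n}=0$. When this has $\PP_k$-probability at least $\frac12$, we have $Y_k^2\le\E_k(Y_{k+n}-Y_k)^2$ and are done. Assume otherwise.

Let $H$ be the set of sites at distance exactly $\rho$ from $\{v_1,\dots,v_k\}$. Write $z'=z+e_d$ and $H^*=H\cup(H+e_d)$, so that $|H^*|\le\rho^{2d}$. Suppose $u$ lies in $H^*$ or is adjacent to it. By \eqref{loc} and Theorem \ref{tails}(b), $r_{S_k}(u)$ and $Y(S_k,u)$ are within $\rho^{-cd}$ of $r(u)$ and $Y(\emptyset,u)$.

\emph{Step 1: a tilt of the future.} In the environment $S_k$ define
\[
\alpha_z=\frac{g(v_k,z)r(z')}{r(v_k)},\quad\beta_z=\frac{g(v_k,z')r(z)}{r(v_k)},\quad G=\sum_{z\in H}(\alpha_z+\beta_z),\quad X=\sum_{z\in H}X_{zz'}(v_k,v_{k+1},\dots).
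\]
Lemma \ref{harnack} gives $\alpha_z\le5D\beta_z$ and $\beta_z\le5D\alpha_z$. Multiply \eqref{edge} by $m_y$, or by $m_yF$, and sum over $y$. With \eqref{odd} this yields
\begin{equation}\label{tiltF}
\E_kX=G,\qquad|\E_kXF|\le G\big((1-\tfrac1{3D})y_{j+2N}+\rho^{-cd}\big).
\end{equation}
A path that reaches index $k+n$ and is not returning crosses $H$. By Theorem \ref{tails}(c), Markov's inequality and \eqref{pass}, we may thus assume $G\ge\frac15$.

\emph{Step 2: truncation.} Let $\omega$ be defined as $X$, using only the vertices of index less than $k+n$. It involves the differences $\bar\Delta_z=r_{S_k}(z)-r_{S_{k+n}}(z)$. By \eqref{BK} in the environment $S_{k+n}$,
\[
\E_{k+n}(\Delta_z-\bar\Delta_z)^2\le\mu^{-C}\,\PP_{k+n}(\text{the path ends at $z$, at an index}\ge k+n).
\]
A path that visits $H^*$ at such an index is returning. Hence $\E|X-\omega|\le\rho^{-40d}$, and the same bound holds for $\E\sum_{H^*}(\Delta_z-\bar\Delta_z)^2$. Also $\E_k\sum_{H^*}\Delta_z^2\le2G$ by \eqref{BK}. We may therefore assume
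\begin{equation}\label{trunc}
\E_k|X-\omega|\le\rho^{-d},\qquad\E_k\sum_{H^*}\bar\Delta_z^2\le CG .
\end{equation}

\emph{Step 3: the second moment of $\omega$.} Let $\Theta=\sum_{H^*}\min(|\bar\Delta_z|,1)$. In every environment $r(z)r(z')\le D$, so one of $|\bar\Delta_z|,|\bar\Delta_{z'}|$ is at most $\sqrt D$. By Cauchy--Schwarz,
\begin{equation}\label{om}
\omega^2\le2D^2n^2+CD\,\Theta\sum_{H^*}\bar\Delta_z^2 .
\end{equation}

Fix $z\in H^*$ and let $u$ range over $z$ and its neighbors. Consider the indices $i\ge k$ before the first one at which some $|r_{S_i}(u)-r_{S_k}(u)|$ exceeds $\frac1{20}$. For these $i$, \eqref{HL} and both parts of Lemma \ref{harnack} give
\[
|r_{S_{i+1}}(u)-r_{S_i}(u)|=\frac{g_{S_i}(v_i,u)}{r_{S_i}(v_i)}\le CD^2\,\PP_i(z\in\{v_i,v_{i+1},\dots\}).
\]
The sum of these increments over $u$ and $i<k+n$ is at least $\min(|\bar\Delta_z|,\frac1{20})$. A path that is not returning visits $H^*$ at most $n$ times. Therefore
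\[
\Theta\le CD^3\sum_{k\le i<k+n}\big(n+\rho^{2d}\,\PP_i(\text{returning})\big).
\]
So $\Theta\le n^3$ outside an event of probability $\rho^{-80d}$. On that event use $\omega^2\le\mu^{-C}\rho^{4d}$. By \eqref{trunc} and \eqref{om}, we may assume $\E_k\omega^2\le n^4G$.

Finally, $\omega$ is determined by time $k+n$, so
\[
Y_k\,\E_k\omega=\E_k[\omega(Y_k-Y_{k+n})]+\E_k[\omega F].
\]
Apply Cauchy--Schwarz, \eqref{tiltF} and \eqref{trunc}, and divide by $G$. This gives \eqref{point}. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{screen}.} For $x$ and $j$ as in the lemma and $k\le n+1$, we claim that
\begin{equation}\label{contract}
\|Y_k\|\le\big(1-\tfrac1{6D}\big)y_{j+2N}+12D\rho^{-cd}.
\end{equation}
Suppose not. Since $\|Y_i\|$ is nondecreasing, Lemma \ref{mart} then gives $\|Y_{i+n}\|^2\ge(1+n^{-7})\|Y_i\|^2$ for $k\le i\le N-n$. After $n^8$ steps this contradicts $\|Y_i\|\le1$.

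The case $k=1$ of \eqref{contract} bounds $y_j$ in terms of $y_{j+2N}$. Iterating $n$ times gives $y_{\rho+2N}\le\rho^{-cd}$. Hence $\|Y_{n+1}\|\le\rho^{-cd}$ for every starting point $x\in S$.

Now apply \eqref{hit} with $\Sigma=S$, reverse the paths, and split them after $n$ vertices:
\[
\sum_yf(y)\Delta_y(S)=\sum_{x\in S}\sigma_x\sum_{Q,v}w^n\,\psi(Q)\,\psi_S({}^-Q)\,\big\langle\Psi_{Q,v},\sigma f\,\Psi_{S\cup Q,v}\big\rangle .
\]
Here $Qv$ is a path from $x$ that meets $S$ only at $x$, and $|Q|=n$. By \eqref{loc}, the inner product is at most $\mu^{-C}\big(|Y(Q,v)|+g_Q(v,S)^{1/2}\big)$ in modulus. By Cauchy--Schwarz and \eqref{flux}, each $x$ contributes at most
\[
\mu^{-C}\big(\|Y_{n+1}\|^2+\PP_x(\text{returning})\big)^{1/2}.\qed
\]

\section{An Estimate of the Derivatives}\label{deriv}
From here to the end of Section \ref{recur}, except in Lemma \ref{compare}, put
\[
\rho=\lceil\mu^{-\epsilon}\rceil,\qquad n=\rho^{C_1},\qquad R=(3n)^{12C_1}+1,\qquad T=T_R .
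\]
For $|x|\le1$, let $\Psi(a)$ be the vector $\Psi_{\emptyset,x}$ for the weights $\mu+a1_T$. Let $\Psi^{(j)}$ be its Taylor coefficients at $a=0$. We also write $1_T$ for the restriction to paths ending in $T$. In this section $j$ is any fixed integer, on which $d_0$ and $C_0$ may depend.

\begin{theorem}\label{taylor}
If $\epsilon$ is a sufficiently small absolute constant, then $\|1_T\Psi^{(j)}\|\le C_j\mu^{-(j+1)/10}$. Consequently, for $|a|\le3\mu$ and $\Re(\mu+a)\ge\mu^3$,
\begin{equation}\label{rem}
\Big\|\Psi(a)-\sum_{i\le j}a^i\Psi^{(i)}\Big\|\le C_j\mu^{9(j+1)/10-3}.
\end{equation}
\end{theorem}

A path may enclose a site, and then $\psi(P)$ is of order $\mu$. So we cannot bound the derivatives of $\psi(P)$ in terms of $\psi(P)$ itself. We compare with a larger constant weight instead.

\begin{lemma}\label{base}
There is an absolute $C_2\ge1$ with the following property. Let $s$ be a scale with $m_*=s^{-C_2}\ge\mu$. Let $\psi$ and $\psi^*$ correspond to the constant weights $\mu$ and $m_*$. If $S\subset B_s$ and $|S|\le s$, then $\psi(S)\le2\psi^*(S)$.
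\end{lemma}
\pf Take a constant weight $m\in[\mu,m_*]$. We first show that $\Sigma_0=\{z:r_S(z)\le\frac12\}$ has at most $s^5$ elements. Let $A$ be a nonempty finite subset of $\Sigma_0\setminus S$ within one sublattice, and put $a=|A|^{-3/4}$.

In the environment $S$, the product in \eqref{roots} is at most $e^{a|A|/2}$. In the empty environment it is at least $\exp(0.99a|A|-a^2g(A,A)/2)$, and $g(A,A)\le C|A|^{3/2}$ by \eqref{IRcons}. The quotient of these two products is the quotient of the values of $\psi(S)$ for the weights $m$ and $m+a1_A$. It is at most $(4/\mu^2)^{|S|}$. Hence $|A|^{1/4}\le Cs\log(1/\mu)$, which proves the claim.

Let $\Sigma$ consist of the sites within graph distance $2$ of $\Sigma_0$. At both ends of an edge leaving $\Sigma$ we have $r_S\le2D$, by \eqref{SD}. At these sites $g_S(\cdot,\Z^d)\le2D/m$, by \eqref{flux}.

Let $T'$ be the tube of radius $s^{12C_1}$. Sum \eqref{hit} over $y\in T'\setminus\Sigma$, and apply Cauchy--Schwarz for each choice of the last edge. With \eqref{IRcons} this gives $\sum_{T'\setminus\Sigma}|\Delta_y(S)|\le s^Cm^{-1/2}$. On $\Sigma$ use $\Delta_y(S)\le r\le1$. Outside $T'$ use Theorem \ref{screen}. Altogether
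\[
-\frac d{dm}\log\psi(S)=\sum_y\Delta_y(S)\le s^Cm^{-1/2}.
\]
Integrate from $\mu$ to $m_*$ and choose $C_2$ large. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{taylor}.} A path with $k$ vertices from a given site has at most $(3R)^d\cdot3k$ possible ends in $T$. By Theorem \ref{tails}(b) we can choose $l=R^C$ such that, for every starting site,
\begin{equation}\label{long}
\sum_{|Q|>l,\ Q\text{ ends in }T}|Q|^{2j}W(Q)\le l^{-cd}.
\end{equation}
Put $s=l^2$, $m_*=s^{-C_2}$ and $\kappa=m_*^{-3}$. Then $\kappa$ is at most an absolute power of $\rho$. We fix $\epsilon$ so that $\kappa\le\mu^{-1/10}$.

Let $\partial=\partial/\partial a$. By \eqref{hit},
\begin{equation}\label{ode}
\partial\psi(S)=-\sum_{x\in S}\sum_Q(-w)^{|Q|-1}\psi(Q)\,\psi(S\cup Q).
\end{equation}
Here $Q$ starts at $x$, meets $S$ only there, and ends in $T$. Each $\log r_S(x)$ has derivative at most $\mu^{-C}$ for $|a|\le\mu/2$. Cauchy's estimate therefore gives, at $a=0$,
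\begin{equation}\label{crude}
|\partial^i\psi(S)|\le C_i(|S|\mu^{-C})^i\psi(S).
\end{equation}

We prove by induction on $i\le j$ that, at $a=0$,
\[
|\partial^i\psi(S)|\le C_i\kappa^i\psi^*(S)\qquad\text{if }S\subset B_{s-il},\ |S|\le s-il .
\]
The case $i=0$ is Lemma \ref{base}. For $i\ge1$, differentiate \eqref{ode} $i-1$ times. By \eqref{long}, \eqref{crude}, \eqref{flux} and Cauchy--Schwarz, the terms with $|Q|>l$ total at most $\psi(S)\le2\psi^*(S)$. By induction the other terms total at most
\[
C_i\kappa^{i-1}\sum_{x,Q}w^{|Q|-1}\psi^*(Q)\psi^*(S\cup Q)\le C_i\kappa^{i-1}\cdot2|S|m_*^{-2}\,\psi^*(S).
\]
The last step uses Cauchy--Schwarz and \eqref{flux} at the weight $m_*$. This completes the induction.

Apply the result to paths with at most $l$ vertices, and use \eqref{flux} at the weight $m_*$ once more. For longer paths use \eqref{long} and \eqref{crude}. We obtain $\|1_T\Psi^{(j)}\|\le C_j\kappa^{j+1}$. By \eqref{res}, the remainder in \eqref{rem} equals $-a^{j+1}(\mu+a1_T+\mathsf A)^{-1}1_T\Psi^{(j)}$. \qed

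\section{A Recursive Inequality for Complex Weights}\label{recur}
We first show that an approximate solution of \eqref{rec} with finite memory determines $r(m)$.

Let $L\ge10$, $|m|\le3$, $\Re m\ge1/L$ and $n\ge2$. Suppose translation invariant numbers $\tilde r(P)$ are given for $1\le|P|\le n+1$, with
\[
1/L\le\Re\tilde r(P)\le|\tilde r(P)|\le L .
\]
Put $z(Q)=m+w\sum_v\tilde r(Qv)$, the sum being over paths $Qv$. Define a walk $v_1=0,v_2,\dots$ as follows. Let $Q_k$ consist of its last $\min(k,n)$ vertices at time $k$. The walk steps to $v$ with probability $w\Re\tilde r(Q_kv)/\Re z(Q_k)$, and otherwise dies. Let $e_k=|\tilde r(Q_kv_{k+1})-\tilde r(Q_{k+1})|$, with $e_k=0$ if $v_{k+1}$ does not exist. A \emph{collision} occurs at time $k$ if $v_k\sim v_i$ for some $i\le k-n$.

\begin{lemma}\label{compare}
Suppose $|1/\tilde r(Q)-z(Q)|\le\delta$ for $|Q|\le n$. Suppose that for each $k\le L^4$, both $\E e_k$ and the probability of a collision at time $k$ are at most $\delta$. Then $|r(m)-\tilde r(0)|^2\le L^C(\delta+e^{-L})$.
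\end{lemma}
\pf The function $\gamma(a,b)=|a-b|^2/(\Re a\,\Re b)$ is unchanged when $a$ and $b$ are both inverted. On the values that occur here it is bounded and Lipschitz, with constants $L^C$. Let $r(P)=\psi(P)/\psi(P^-)$ be the true ratios for the constant weight $m$.

Until the first collision the walk is a path $P$, and $P$ has the same one-step extensions as $Q_k$. By \eqref{rec} and Cauchy--Schwarz,
\[
\gamma\big(1/r(P),z(Q_k)\big)\le\sum_v\frac{w\Re\tilde r(Q_kv)}{\Re z(Q_k)}\,\gamma\big(r(Pv),\tilde r(Q_kv)\big).
\]
Let $\Gamma_k$ be the expectation of $\gamma(r(P),\tilde r(Q_k))$ on the event that the walk is alive at time $k$, with no earlier collision. Then $\Gamma_k\le\Gamma_{k+1}+L^C\delta$. The walk dies at each step with probability at least $\frac12L^{-2}$. Iterate up to time $L^4$. \qed

Now let $|m|\le2\mu$ and $\Re m\ge\mu^3$. Let $\tilde\psi$ and $\tilde W$ refer to the weight $m$ in $T$ and the weight $\mu$ outside $T$. Call a quantity \emph{small} if, for any given $K$, it is at most $\mu^K$ once $d_0$ and $C_0$ are large.

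\begin{lemma}\label{defects}
The following sums, over paths $P$ and $Q$ from the origin, are small:
\begin{align}
&\sum_{|P|\le2n+1}w^{|P|-1}|\tilde\psi(P+x)-\tilde\psi(P)|^2\qquad(x\sim0),\label{d1}\\
&\sum_{n<|P|\le2n+1}w^{|P|-1}\big|\tilde\psi(P)\tilde\psi({}^-P^-)-\tilde\psi(P^-)\tilde\psi({}^-P)\big|,\label{d2}\\
&\sum_{1\le|Q|\le n}\ \max_y\sum_{|Q'|=n,\ Q'\text{ ends at }y}\tilde W(QQ').\label{d3}
\end{align}
\end{lemma}
\pf In \eqref{d3} fix a maximizing $y=y(Q)$. We first bound the three sums by $\rho^{-cd}$ for the real weights $\mu+a1_T$, $0\le a\le\mu^{10}$.

For \eqref{d1}, interpolate linearly between the weights for $T$ and for $T-x$. Theorem \ref{screen} at the scale $3n$ bounds the change of $\log\psi(P)$.

In \eqref{d2}, let $Q={}^-P^-$ and let $v$ be the last vertex of $P$. By \eqref{HL} the modulus is $\psi(Q)^2g_Q(v,0)$. Append the paths counted by $g_Q(v,0)$ to $Q$. This produces paths with at least $n$ vertices from a neighbor of $0$ to $0$, each at most $2n$ times. Theorem \ref{tails}(b) applies.

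In \eqref{d3}, if $y(Q)$ is within $3\rho$ of $Q$, then $QQ'$ is returning. Otherwise $g_Q(y,v)\le\rho^{-cd}$ for every $v$ adjacent to $Q$, by \eqref{loc} and Theorem \ref{tails}(b).

Each sum is the norm, or squared norm, of a vector $\Phi(a)$. This vector is a linear or quadratic function, of norm at most $\mu^{-C}$, of the vectors $1_T\Psi(a)$ started at $0$ and at its neighbors. It is analytic and bounded by $\mu^{-C}$ for $|a|\le\mu/2$. On $[0,\mu^{10}]$, its Taylor polynomial of degree $J$ is thus at most $C_J\mu^{9J-C}+\rho^{-cd}$. The $i$th coefficient is at most $C_J\mu^{-10i}$ times this bound. As $J$ is arbitrary, each fixed Taylor coefficient of $\Phi$ is small.

Now insert \eqref{rem} with $a=m-\mu$. The terms of degree at most $j$ are small. By Theorem \ref{taylor} the others total at most $C_j\mu^{9j/10-C}$. Take $j$ large. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{cusp}.} Regard paths up to translation, and place each with its first vertex at $0$. Let $P'$ be ${}^-P$ placed in this way. For $|P|\le2n+1$ define
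\[
\tilde r(P)=\frac{\tilde\psi(P)}{\tilde\psi(P^-)},\qquad\alpha(P)=\Re\frac{\tilde\psi(P^-)}{\tilde\psi(P)},\qquad\beta(P)=\Re\frac{\tilde\psi({}^-P)}{\tilde\psi(P)},\qquad\pi=\tilde W\alpha\beta .
\]
These paths lie in $T$. So $1/\tilde r(Q)=z(Q)$ exactly, and we may take $L=\mu^{-10}$. Both $\alpha$ and $\beta$ lie between $\mu^C$ and $\mu^{-C}$. By \eqref{d1} and \eqref{d2}, the sum
\begin{equation}\label{d4}
\sum_{n<|P|\le2n+1}\tilde W(P)\big(|\tilde r(P)-\tilde r(P')|+|\beta(P)-\beta(P^-)|\big)
\end{equation}
is small. Write $\approx$ for equality up to an error of small $\ell^1$ norm. For $n\le|Q|\le2n$ we claim
\begin{equation}\label{stat}
\pi(Q)\frac{w\Re\tilde r(Qv)}{\alpha(Q)}\approx\pi(Qv),\qquad\sum_{P:P'=Q}\pi(P)\approx\pi(Q)-\Re m\,\tilde W(Q)\alpha(Q).
\end{equation}
The left side of the first relation equals $\tilde W(Qv)\alpha(Qv)\beta(Q)$, so \eqref{d4} applies. For the second, \eqref{rec} at the first vertex of $Q$ gives
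\[
\tilde W(Q)\beta(Q)=\Re m\,\tilde W(Q)+w^{|Q|}\sum_{x\sim0,\ x\notin Q}\Re\big(\tilde\psi(xQ)\overline{\tilde\psi(Q)}\big).
\]
By \eqref{d1} the last term is $\approx\sum_{P'=Q}\tilde W(P)\beta(P)$. Multiply by $\alpha(Q)$ and use \eqref{d4}.

Let $\mathsf K$ be the transition kernel of $Q_k$ on paths with $n$ vertices. The law of $Q_n$ is $\tilde W\alpha/\Re\tilde r(0)$. By \eqref{stat}, $\Re m\,\tilde W\alpha\approx\pi-\pi\mathsf K$. Multiply by $\sum_k\mathsf K^k$, which has norm at most $2L^2$ on $\ell^1$. It follows that for every $k\ge n$ the law of $Q_k$ is at most $\mu^{-C}\pi$, up to a small error. By \eqref{d4}, $\E e_k$ is small.

Next we bound collisions. By the second relation in \eqref{stat}, deleting the first vertex maps $\pi$ to at most $\pi$, up to a small error. So \eqref{d4} can be iterated: on $\pi$-average, $\tilde r(P)$ changes by a small amount when $P$ is replaced by its last $n$ or $n+1$ vertices. By the first relation, the walk started from $\pi$ and run for $i\le n$ steps therefore has law $\approx\pi$ on paths with $n+i$ vertices.

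For every $k>n$, the joint law of $Q_{k-n}$ and the next $n$ steps is thus at most $\mu^{-C}\tilde W$, up to a small error. Given the history up to time $k-n$, the law of these steps depends only on $Q_{k-n}$. At most $Dk$ values of $v_k$ produce a collision. By \eqref{d3}, the probability of a collision at a time $k\le L^4$ is small.

Lemma \ref{compare} now shows that $r(m)-\tilde r(0)$ is small. By Theorem \ref{taylor} there are real $c_0,c_1$, depending on $\mu$, such that
\[
r(m)=c_0+c_1(m-\mu)+O(\mu^{17/10})\qquad(|m|\le2\mu,\ \Re m\ge\mu^3).
\]
Cauchy's estimate gives $c_1=r'(\mu)+O(\mu^{7/10})$ and $r''(\mu)=O(\mu^{-3/10})$. This holds for every $\mu\le D^{-C_0}$. So $r_0=r(0+)$ and $r_1=r'(0+)$ exist, and the theorem follows on taking $\mu=|m|$. \qed

\section{The Expansion away from Close Packing}\label{expand}
In this section implied constants may depend on $A$ but not on $d$.

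\begin{theorem}\label{bulk}
Fix $A\ge1$. For large $d$ there is a function $q(\zeta)=1+\zeta/D+O(D^{-2})$, analytic for $|\zeta|\le2$ and real on the real axis, with the following property. For $\frac12\le|\zeta|\le\frac32$ put
\[
r_\zeta=\sqrt{\zeta/q(\zeta)},\qquad m_\zeta=(1-\zeta)/r_\zeta .
\]
If $\Re r_\zeta\ge D^{-A}$ and $\Re m_\zeta\ge D^{-A}$, then $|r(m_\zeta)-r_\zeta|\le D^{-A}$. Hence the dimer density at $m_\zeta$ is within $3D^{-A}$ of $\zeta$.
\end{theorem}
\pf For large constant $m$ put $u=r^2=t+O(t^2)$ and $\varphi(S)=\psi(S)/r^{|S|}$. Then $\varphi(S)$ is a real power series in $u$ with constant term $1$. For $v\notin S$, \eqref{hit} becomes
\[
\varphi(S\cup v)=\varphi(S)-\sum_Q(-wu)^{|Q|-1}\varphi(Q)\varphi(S\cup Q).
\]
There are $O(D^{(i-1)/2})$ walks of $i$ steps between two given distinct sites. Indeed, a coordinate in which the sites agree is used at least twice if it is used at all. By induction on $j\ge1$, the coefficient of $u^j$ in $\varphi(S)$ is $O_{j,|S|}(D^{-(j+1)/2})$.

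Choose a large integer $K$ and truncate all these series after degree $2K$. For $|u|\le3$ and bounded $|S|$, the truncations satisfy $\varphi_K(S)=1+O(1/D)$. For an edge $e$ they satisfy $\varphi_K(e)=1+u/D+O(D^{-2})$. Solve $\zeta=u\varphi_K(e)$ for $u$, and set $q(\zeta)=\varphi_K(e)$. Then $u=r_\zeta^2$.

For a large fixed $n$ and $|P|\le n+1$, put $\tilde r(P)=r_\zeta\,\varphi_K(P)/\varphi_K(P^-)$. The last quotient is $1+O(1/D)$, and its imaginary part is $O(|\Im u|/D)$. Hence $\Re\tilde r(P)=(1+O(1/D))\Re r_\zeta$. We apply Lemma \ref{compare} with $L=2D^A$.

In terms of $\varphi$, \eqref{rec} reads
\[
\varphi(Q^-)=(1-u\varphi(e))\varphi(Q)+uw\sum_v\varphi(Qv).
\]
After truncation only terms of degree above $2K$ fail to cancel. So $1/\tilde r(Q)-z(Q)=O(D^{-K})$.

By \eqref{HL}, the series $\varphi(P)\varphi({}^-P^-)-\varphi(P^-)\varphi({}^-P)$ is divisible by $u^i$, where $i$ is the graph distance between the ends of $P$. So $e_k=O(D^{-K})$ unless the last $n$ steps move the walk a distance at most $2K$.

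Each step of the walk has probability at most $2/D$. That exception therefore has probability $O(D^{K-n/2})$. Likewise a collision at time $k$ has probability $O(kD^{1-n/2})$. Choose $K$ large in terms of $A$, and then $n$ large. \qed

As a check, \eqref{coef} and $r^2/p=1/q(p)$ give $a_2=1/(8d)$, in agreement with \cite{FF}.

\section{Convergence and Other Conclusions}\label{concl}
We now regard $p$ as a function of $t=m^{-2}$. It is analytic off the negative axis. We need one fact about negative activities.

\begin{lemma}\label{neg}
There is $s_*\ge\frac14-o(1)$ such that $p$ is analytic for $|t|<s_*$, with $|p'|\le CD$ there, and $p(-s_*)=-1-\frac1{2D}$.
\end{lemma}
\pf On an even torus let $\Xi=\sum_M(tw)^{|M|}$. Its zeros are negative, and deleting vertices does not move the first zero towards $0$ \cite{HL}. So $-p(-s)$ has nonnegative Taylor coefficients, and it increases to infinity as $-s$ approaches the first zero. Choose $s$ with $p(-s)=-1-\frac1{2D}$.

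At $t=-s$ the ratios $h_S(v)=\Xi_{\Lambda\setminus(S\cup v)}/\Xi_{\Lambda\setminus S}$ are positive and satisfy
\[
1/h_S(v)=1-sw\sum_{u\sim v,\ u\notin S}h_{S\cup v}(u).
\]
By induction on the number of remaining vertices, they decrease as $S$ grows. Put $h=h_\emptyset(0)=1-p$ and $h_1=h_{\{0\}}(e_1)$. Then $1\le h_1\le h$ and $|p|=shh_1$. Hence $2\ge s\ge|p|/h^2=\frac14-o(1)$.

Summing the identity \eqref{HL} over $y$ gives
\[
h+2s\frac{dh}{ds}=\sum_{P\text{ from }0}(sw)^{|P|-1}\Big(\frac{\Xi_{\Lambda\setminus P}}{\Xi_\Lambda}\Big)^2\le h^2\Big(1+\sum_{i\ge1}(1-w)^{i-1}|p|^i\Big)\le CD .
\]
Thus $|p'|\le CD$ on $|t|\le s$. Let the torus grow along a subsequence on which $s$ converges, and apply Vitali's theorem. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{main}.} Let $\Omega=\mathbb C\setminus(-\infty,-s_*]$. The only zero of $p$ in $\Omega$ is the simple zero $t=0$. Indeed $p=r(0)r_{\{0\}}(e_1)\ne0$ for $\Re m>0$, and $p<0$ on $(-s_*,0)$. For the same reasons $p\ne1$ in $\Omega$.

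We construct a curve $\Gamma$ in the lower half of the $t$ plane on which $|p|>1$. It will join $\infty$ to a point of $(-s_*,0)$. Put $\theta_0=D^{-C_0-3}$, and apply Theorem \ref{bulk} with $A=2C_0+8$.

\emph{The middle part.} Let $\zeta=\varrho e^{-i\theta}$, where $\theta_0\le\theta\le\pi-\theta_0$ and $\varrho=1+\sin^2(\theta/2)/(4D)$. We have
\[
m_\zeta=(\zeta^{-1/2}-\zeta^{1/2})\sqrt{q(\zeta)},\qquad\Im\sqrt{q(\zeta)}=(1+o(1))\frac{\Im\zeta}{2D}.
\]
Hence, uniformly in $\theta$ as $d\to\infty$,
\[
\Re m_\zeta\sim\frac7{4D}\cos\frac\theta2\,\sin^2\frac\theta2,\qquad\Im m_\zeta\sim2\sin\frac\theta2,\qquad\Re r_\zeta\sim\cos\frac\theta2 .
\]
Theorem \ref{bulk} applies, and gives $|p|\ge\varrho-3D^{-A}>1$ on this arc.

\emph{The end at close packing.} Compare Theorems \ref{cusp} and \ref{bulk} at $\zeta=1-\theta_0$ and $\zeta=1-2\theta_0$. This gives
\[
r_0^2=\frac1{q(1)}+O(\theta_0),\qquad2r_1=-\frac d{d\zeta}\frac\zeta{q(\zeta)}\Big|_{\zeta=1}+O(\theta_0^{7/10}).
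\]
Therefore $r_0\sim1$ and $r_0^2+2r_1\sim q'(1)/q(1)^2\sim1/D$.

The arc begins at a point $m=bE^2+iE$ with $E\sim\theta_0$ and $b\sim\frac7{16D}$. Continue it to $m=0$ along this parabola. There Theorem \ref{cusp} gives
\[
|p|^2=|1-mr|^2=1+E^2(r_0^2+2r_1-2r_0b)+O(E^{27/10})>1 ,
\]
because the bracket is asymptotic to $\frac1{8D}$.

\emph{The end on the negative axis.} Fix $\theta=\pi-\theta_0$, and let $\varrho$ increase from $\frac12$ to its value on the arc. Theorem \ref{bulk} applies throughout, and $t=m_\zeta^{-2}$ stays within $C\theta_0$ of $-|t|$. Initially $|t|\sim\frac29$, so $|t|<s_*$. As long as $|t|\le s_*$, Lemma \ref{neg} gives
\[
p(-|t|)=-\varrho+O(D\theta_0)>p(-s_*).
\]
So $|t|$ never reaches $s_*$. Join the end of the arc to $-|t|$ along a circle about $0$. On this piece $|p|\ge1+\frac1{4D}-O(D\theta_0)>1$.

\emph{Inversion.} The curve $\Gamma$ and its conjugate separate $0$ from $(-\infty,-s_*]$. Let $\mathcal U$ be the component of $\{t\in\Omega:|p(t)|<1\}$ that contains $0$. It does not meet these curves, so its finite boundary points lie in $\Omega$.

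Points $m=\eta+iE$ near $0$ with $\eta<bE^2$ can be joined to the cut without meeting the curves. They are therefore not in $\mathcal U$. By Theorem \ref{cusp}, $r\to r_0$ and $p\to1$ as $t\to\infty$ in $\mathcal U$. Thus $p$ is a proper map from $\mathcal U$ to the unit disc. It has exactly one zero, so it is a conformal isomorphism.

The function $t(1-p)^2/p$ is continuous and nonzero on the closure of $\mathcal U$ in the Riemann sphere. So the function in \eqref{coef} is analytic for $|p|<1$ and has bounded real part. By Parseval's identity $\sum k^2a_k^2<\infty$, and hence $\sum|a_k|<\infty$. The positive $t$ axis lies in $\mathcal U$, so \eqref{series} holds for $0\le p<1$. Both sides are continuous at $p=1$. \qed

\medskip
The last theorem is a chessboard estimate in the sense of \cite{FILS}.

\medskip\noindent\textbf{Proof of Theorem \ref{subset}.} Fix $z>0$. For a subset $S$ of an even torus $\Lambda$, let $\Xi(S)$ be the sum of $z^{|M|}$ over the matchings in $S$. Put $\Phi(S)=\Xi(S)\,\Xi(\Lambda)^{-|S|/|\Lambda|}$.

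Take a reflection through edges. Let $S^\pm$ be the union of one half of $S$ with its mirror image. Decompose $\Xi(S)$ according to the set of dimers on the cut edges. Each term is a power of $z$ times one factor for each half. Cauchy--Schwarz gives $\Xi(S)^2\le\Xi(S^+)\Xi(S^-)$. Since $|S^+|+|S^-|=2|S|$, the same inequality holds for $\Phi$.

Among the maximizers of $\Phi$, choose $S$ with the fewest boundary edges. If it had a boundary edge, reflect through that edge. Both $S^\pm$ would be maximizers, and one would have fewer boundary edges. So $S$ is $\emptyset$ or $\Lambda$, and $\Phi\le1$.

Letting the torus grow gives $\Xi(S)\le e^{|S|P(z)}$ for every finite $S\subset\Z^d$, where
\[
P(z)=\max_p\big(\lambda_d(p)+\tfrac p2\log z\big).
\]
The number of placements of $\ell$ dimers is at most $\inf_zz^{-\ell}e^{|S|P(z)}$. By concavity and continuity of $\lambda_d$, this equals $\exp(|S|\lambda_d(2\ell/|S|))$. \qed

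\section{Future Directions}
It remains to prove Theorem \ref{main} in low dimensions, above all for $d=2,3$, where the estimates of Section \ref{upper} are too weak. An explicit $d_0$ would be a first step. Our method also leaves open the conjecture of \cite{BFP} that every $a_k(d)$ is positive.

\end{document}
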